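\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\ints}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Rational Points with Well-Defined Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

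\begin{document}

\begin{abstract}
Let $f$ be a dominant rational self-map of $\PP^N$, of infinite
order, defined over a field $K$ of characteristic zero. By a theorem
of Amerik, some point defined over a finite extension of $K$ has an
infinite orbit that never meets the indeterminacy locus of $f$. We
show that no extension is needed if $N=2$, or if $K$ is not algebraic
over $\QQ$. The main case is that of a plane map over a number field
whose two dynamical degrees are equal. There we control orbits by the
growth of their heights. We show that this control can fail only in
the presence of a pencil of curves on which the map acts by a M\"obius
transformation.
\end{abstract}

\maketitle

Arithmetic dynamics studies the orbits of rational points under a
dominant rational map $f:\PP^N\rto\PP^N$ defined over a field $K$. If
$N\geq 2$, a point need not have an orbit at all, since after finitely
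many steps it may land where $f$ is undefined. The points lost in this
way lie on a countable union of proper subvarieties, and that union is
often Zariski dense. It cannot exhaust $\PP^N(K)$ when $K$ is
uncountable. When $K=\QQ$, there is no such obvious reason for even
one point to survive.

In 2011, Amerik \cite{Am} proved that if $f$ is defined over $\Qbar$
and has infinite order, then some \emph{algebraic} point has a
well-defined infinite orbit. She used a theorem of Hrushovski
\cite{Hr,Va} to find a cycle of $f$ modulo a prime that avoids the
indeterminacy locus, and then chose a point in the residue class of
that cycle. The cycle lies over a finite field of uncontrolled degree,
so the point lies over an uncontrolled extension of $K$. This is a
real limitation of the method: as Example~\ref{ex:skew} shows, a given
open set may contain no cycle over $\FF_p$ for any prime $p$. The
problem left open is whether the extension can be dispensed with. We
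solve it for the plane over every field of characteristic zero, and in
all dimensions over fields that are not algebraic over $\QQ$.

The following symbols will be used throughout.
\begin{tabbing}
\hspace{0.3in} \= \hspace{0.6in} \= \kill
\> $K$ \> a field of characteristic zero, with algebraic closure $\Kbar$ \\
\> $f$ \> a dominant rational map $\PP^N\rto\PP^N$ defined over $K$ \\
\> $U$ \> a nonempty Zariski open subset of $\PP^N_{\Kbar}$ on which $f$ is regular \\
\> $U_f$ \> the set of $x\in U(\Kbar)$ such that $f(x), f(f(x)),\ldots$ all lie in $U$ \\
\> $d_n$ \> the degree of the forms, without common factor, defining $f^n$ \\
\> $\lambda$ \> the first dynamical degree $\lim d_n^{1/n}$ \\
\> $e$ \> the topological degree of $f$ \\
\> $h$ \> the absolute logarithmic height on $\PP^N(\Qbar)$
\end{tabbing}
If some iterate of $f$ is the identity, then $U_f$ is a nonempty open
set and there is nothing to prove. Otherwise we say that $f$ has
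\emph{infinite order}.

\begin{thmA}
Let $K$ be a field of characteristic zero, and let $f:\PP^2\rto\PP^2$
be a dominant rational map of infinite order defined over $K$. Let $U$
be any nonempty Zariski open set on which $f$ is regular. Then the
points of $\PP^2(K)$ whose forward orbit is infinite and contained in
$U$ are Zariski dense.
\end{thmA}

For instance, if $R\in\QQ(x,y)$ actually depends on $x$, then the
recurrence $x_{n+2}=R(x_n,x_{n+1})$ has a Zariski dense set of
\emph{rational} initial values for which division by zero never
occurs.

The difficulty in Theorem~A lies entirely with number fields. A single
transcendental element in $K$ is enough to adapt Amerik's argument, in
any dimension.

\begin{thmB}
Let $K$ be a field of characteristic zero that is not algebraic over
$\QQ$. Then the conclusion of Theorem~A holds for dominant rational
maps $f:\PP^N\rto\PP^N$ of infinite order, for every $N\geq 1$.
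\end{thmB}

Over a number field, one can substitute for Amerik's cycle a periodic
point in characteristic zero at which $f$ is a local isomorphism; see
Lemma~\ref{lem:fixed}. For plane maps with $e>\lambda$, such points
exist by work of Guedj \cite{Gu} and of Dinh, Nguyen and Truong
\cite{DNT}. For $e<\lambda$, they exist by work of Xie \cite{Xi1,Xi2}.
Thus, when $e\neq\lambda$, Theorem~A follows quickly from known
results. Those results say nothing when $e=\lambda$. In that case $U$
may contain no periodic orbit at all. Nor can we appeal to a
classification, since Kaschner, P\'erez and Roeder \cite{KPR} found
maps with $e=\lambda$ that preserve no foliation.

For $e=\lambda>1$ we therefore argue globally. We keep an orbit off a
given curve $Z$ by making its height grow faster than is possible
along the preimages of $Z$. The growth comes from a recursive
inequality of the kind used by Xie \cite{Xi2} and by Matsuzawa and
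Wang \cite{MW}. The obstacle is that $Z$ may have an infinite chain of
preimages along which heights grow just as fast. Our main new
ingredient, Theorem~\ref{thm:chain}, shows that such a chain consists
of curves in an invariant pencil. As a by-product, if no iterate of
$f$ has such a pencil, then the algebraic points of a general line
that do not belong to $U_f$ have bounded height; see
Theorem~\ref{thm:height}.

Two questions remain that we are unable to answer.
\begin{enumerate}
\item Does Theorem~A hold over number fields when $N\geq 3$?
\item Does $U_f$ always contain a subset of $\PP^2(\QQ)$ of density
one, when points are ordered by height?
\end{enumerate}

Section~\ref{sect:term} sets up terminology and proves the recursive
inequality. Section~\ref{sect:local} contains the $p$-adic arguments,
including the proof of Theorem~B. We study chains of curves in
Section~\ref{sect:chain} and apply the result to heights in
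Section~\ref{sect:height}. Section~\ref{sect:final} completes the
proof of Theorem~A. An appendix states the standard results on
surfaces, heights and fields that we use.

\section{Terminology and degree growth}
\label{sect:term}

\begin{defin}
We say that $f$ is \emph{iterable over $K$} if, for every choice of
$U$, the set $U_f$ contains a point of $\PP^N(K)$ with infinite orbit.
\end{defin}

\begin{lemma}
\label{lem:basic}
If $f^r$ is iterable over $K$ for some $r\geq 1$, then so is $f$. In
that case, for every $U$, the $K$-points of $U_f$ with infinite orbit
are Zariski dense.
\end{lemma}

\begin{proof}
For the first statement, apply the hypothesis to the open set of
points $x$ with $x,f(x),\ldots,f^{r-1}(x)\in U$. For the second, if
those points were not dense, we could remove their closure from $U$
and find another one.
\end{proof}

For the rest of this section, let $N=2$. A \emph{curve} will always
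mean an irreducible curve in $\PP^2$ over $\Kbar$. The map $f$ is
defined at the generic point of any curve $W$, so we may speak of the
image $f(W)$. It is either a curve or a point, and in the latter case
we say that $W$ is \emph{contracted}.

Let $L$ be the class of a line, and let $L_n$ be its pullback by $f^n$
to any model on which $f^n$ is a morphism; see Section~\ref{ssec:surf}
for our conventions. The classes $L_n$ are nef, and
\begin{equation}
\label{eq:inter}
L_i\cdot L_{i+j}=e^i d_j \qquad\text{for all } i,j\geq 0.
\end{equation}
If $f^n(W)$ is a curve, the projection formula gives
\begin{equation}
\label{eq:proj}
L_n\cdot W=\deg(f^n|_W)\,\deg f^n(W).
\end{equation}
We have $d_{i+j}\leq d_id_j$, so that $\lambda^n\leq d_n\leq d_1^n$.
B\'ezout's theorem gives $e^n\leq d_n^2$, and hence $e\leq\lambda^2$.

The next lemma is a two-dimensional form of the recursive inequalities
of \cite{Xi2}.

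\begin{lemma}
\label{lem:rec}
Let $m\geq 1$, and set $\beta_m=d_{2m}/(2d_m)$.
\begin{enumerate}
\item[(a)] All but finitely many curves $W$ satisfy
$$L_{2m}\cdot W\geq\beta_m\,(L_m\cdot W)-e^m\deg W.$$
\item[(b)] If $K$ is a number field, there is a constant $C$ such that
$$h(f^{2m}(x))\geq\beta_m\,h(f^m(x))-e^m h(x)-C$$
for all algebraic points $x$ of some nonempty Zariski open set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=L_{2m}+e^mL$ and $B=\beta_mL_m$. By \eqref{eq:inter},
$$A^2=2e^{2m}+2e^md_{2m}>2e^md_{2m}=4\beta_me^md_m=2A\cdot B.$$
By Lemma~\ref{lem:surf}(a), a positive multiple of $A-B$ is linearly
equivalent to an effective divisor. That divisor has nonnegative
degree on every curve not in its support, and its height is bounded
below off its support.
\end{proof}

Note that $\beta_m^{1/m}\to\lambda$ as $m\to\infty$.

\begin{defin}
\label{def:fast}
A curve $W$ is \emph{fast} if $L_1\cdot W\geq\sqrt{\lambda}\,\deg W$,
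and \emph{slow} otherwise. A \emph{M\"obius pencil} of $f$ is a
nonconstant rational function $\pi:\PP^2\rto\PP^1$ over $\Kbar$ such
that $\pi\circ f=\alpha\circ\pi$ for some $\alpha\in\PGL(2,\Kbar)$.
\end{defin}

\begin{example}
\label{ex:skew}
Let
$$f(x,y)=\Big(x+1,\ \frac{xy^2}{x-1}\Big),
\qquad U=\{(x,y)\in\Aff^2 : x\neq 1\}.$$
The second coordinate of $f^n$ has degree between $2^n$ and $2^{n+1}$,
so $e=\lambda=2$. For every prime $p$, each point of $U(\FF_p)$ leaves
$U$ within $p$ steps. There is no periodic orbit in $U(\Qbar)$,
either.

Let $W_k$ be the line $x=-k$. Then $W_0$ is contracted to the
indeterminacy point $(1,0)$. For $k\geq 1$, the line $W_k$ maps onto
$W_{k-1}$ with degree two, so it is fast. Thus the rational points
that fall into the indeterminacy locus are Zariski dense, and they
include an infinite chain of fast curves. These curves are fibers of
the M\"obius pencil $\pi=x$.
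\end{example}

\section{Invariant polydisks}
\label{sect:local}

Let $p$ be an odd prime, let $E$ be a finite unramified extension of
$\QQ_p$ with ring of integers $\ints$, and let $\Delta=(p\ints)^N$.
Part~(a) of the following lemma is the standard interpolation argument
of \cite{Am,BGT}.

\begin{lemma}
\label{lem:disk}
Let $g\in\ints[[z_1,\ldots,z_N]]^N$ with $g(0)\in\Delta$, and let
$\xi\in\ints[[z_1,\ldots,z_N]]$ be nonzero. Suppose that one of the
following holds.
\begin{enumerate}
\item[(a)] $\det Dg(0)\in\ints^*$, and no iterate of $g$ is the
identity on $\Delta$.
\item[(b)] $N=2$ and $g(s,u)=\big(s\,a(s),\,s^ku\,b(s,u)\big)$, where
$k\geq 1$, and where $a\in\ints[[s]]$ and $b\in\ints[[s,u]]$ are units.
\end{enumerate}
Then there is a nonempty open set $\Delta'\subset\Delta$ such that
every $z\in\Delta'$ has infinite orbit and satisfies
$\xi(g^n(z))\neq 0$ for all large $n$.
\end{lemma}

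\begin{proof}
(a). The series $G(w)=g(pw)/p$ converges on $\ints^N$, and modulo $p$
it is an invertible affine map over a finite field. Hence
$G^r(w)\equiv w\pmod p$ for some $r\geq 1$. By
Lemma~\ref{lem:fields}(a), for each $z\in\Delta$ the sequence
$n\mapsto g^{rn}(z)$ is given by power series in $n$ converging on
$\ints$.

The map $g$ is a bijective isometry of $\Delta$, so the conditions
$$g^r(z)\neq z \qquad\text{and}\qquad
\xi(g^i(z))\neq 0\quad\text{for } 0\leq i<r$$
define a dense open set $\Delta'$. For $z\in\Delta'$, none of the
analytic functions $n\mapsto\xi(g^{rn+i}(z))$ and
$n\mapsto g^{rn}(z)-z$ vanishes identically. By Strassmann's theorem
each has finitely many zeros, which proves both claims.

(b). Write $\xi=u^j\xi_1(s,u)$, where $\xi_1(s,0)=cs^l+\cdots$ with
$c\neq 0$. Choose $\eps\in|p\ints|$ with $0<\eps<|c|$, and let
$\Delta'$ be the set where $|s|=\eps$ and $u\neq 0$. An orbit
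$(s_n,u_n)$ starting in $\Delta'$ has $|s_n|=\eps$ and
$|u_n|=\eps^{kn}|u_0|$, so it is infinite. Moreover,
$|\xi_1(s_n,0)|=|c|\eps^l$, while
$|\xi_1(s_n,u_n)-\xi_1(s_n,0)|\leq|u_n|\to 0$. Thus
$\xi(s_n,u_n)\neq 0$ for large $n$.
\end{proof}

\begin{lemma}
\label{lem:fixed}
Let $K\subset\CC$ be a number field, and let $f$ have infinite order.
Suppose there are a smooth complex variety $Y$, a birational map
$\theta:Y\rto\PP^N_{\CC}$, and an integer $r\geq 1$ such that
$g=\theta^{-1}\circ f^r\circ\theta$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $g$ is regular and \'etale at a fixed point $o\in Y$.
\item[(b)] $Y=\Aff^2$ and
$$g(s,y)=\Big(\alpha(s),\ \frac{A(s)y+B(s)}{C(s)y+D(s)}\Big),$$
where $\alpha\in\PGL(2,\CC)$ fixes $0$, and where $A,B,C,D\in\CC(s)$
satisfy $A(0)=B(0)=C(0)=0$ and $D(0)=1$.
\end{enumerate}
Then $f$ is iterable over $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic} we may assume that $r=1$. In case (b), let
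$o$ be the origin. Given $U$, choose a nonempty open set $V\subset Y$
that $\theta$ maps isomorphically onto an open subset of $U$. Choose a
nonzero function $\xi$, regular near $o$, that vanishes on
$Y\setminus V$.

Spread out all these data, together with $K$ and a system of \'etale
coordinates centered at $o$, over a finitely generated ring
$R\subset\CC$. In case (a), invert $\det Dg(o)$ in $R$. In case (b),
invert $\alpha'(0)$ and the leading Taylor coefficient of $AD-BC$. By
Lemma~\ref{lem:fields}(b), the ring $R$ embeds in $\ZZ_p$ for some odd
prime $p$. The coordinates identify the residue class of $o$ with
$\Delta=(p\ZZ_p)^N$, and on $\Delta$ both $g$ and $\xi$ are given by
power series over $\ZZ_p$. In case (a), Lemma~\ref{lem:disk}(a)
applies directly.

In case (b), write $M_s(y)$ for the second coordinate of $g$. Then
\begin{equation}
\label{eq:mob}
M_s(y)-M_s(y')=\frac{(AD-BC)(y-y')}{(Cy+D)(Cy'+D)},
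\end{equation}
and $AD-BC$ is $s^k$ times a unit of $\ZZ_p[[s]]$, with $k\geq 1$.
Hence the operator $\sigma\mapsto M_s(\sigma(s))\circ\alpha^{-1}$ is an
$s$-adic contraction of $s\ZZ_p[[s]]$. Its fixed point satisfies
$\sigma(\alpha(s))=M_s(\sigma(s))$. By \eqref{eq:mob}, in the
coordinates $s$ and $u=y-\sigma(s)$ the map $g$ has the form required
in Lemma~\ref{lem:disk}(b).

In either case, let $\Delta'$ be the resulting open set. Then
$\theta(\Delta'\cap V(\QQ_p))$ is a nonempty open subset of
$\PP^N(\QQ_p)$, so it contains a point $x=\theta(z)\in\PP^N(\QQ)$.
There is an $n_0$ such that $g^n(z)\in V$ for all $n\geq n_0$. For
such $n$, the rational map $f^n=\theta\circ g^n\circ\theta^{-1}$ is
regular at $x$, with value $x_n=\theta(g^n(z))\in U$. Since $f^n$ is
defined over $K$, we have $x_n\in\PP^N(K)$. Finally, $f(x_n)=x_{n+1}$.
Thus $x_{n_0}$ is a $K$-point of $U_f$ with infinite orbit.
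\end{proof}

\begin{proof}[Proof of Theorem B]
({\em i}).
After shrinking $U$, we may assume that $U=\{\xi\neq 0\}\subset\Aff^N$
for a polynomial $\xi$ over $K$, and that $f:U\to\Aff^N$ is \'etale.
We may also assume that $K$ is finitely generated, with a transcendence
basis $t_1,\ldots,t_l$ where $l\geq 1$. Choose a ring $R$ with fraction
field $K$, \'etale over $\ZZ[1/2][t_1,\ldots,t_l]$. After localizing
$R$, we may assume that $\xi$ has coefficients in $R$, one of them a
unit, and that $f:U\to\Aff^N$ is defined and \'etale over $R$.

Let $\kappa$ be the residue field of a maximal ideal of $R$. It is
finite, say with $Q$ elements and characteristic $p$. The reduction
$\bar f$ is \'etale, hence dominant. By Lemma~\ref{lem:fields}(c),
there are $\bar x\in U(\bar\kappa)$ and $m\geq 1$ with
$\bar f(\bar x)=\bar x^{Q^m}$. The orbit of $\bar x$ then consists of
Galois conjugates of $\bar x$. Hence it is a cycle in $U$, say of
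period $r$.

({\em ii}).
Let $E/\QQ_p$ be the unramified extension with residue field
$\kappa(\bar x)$. Lift the images of $t_1,\ldots,t_l$ in $\kappa$ to
elements of $\ints$ that are algebraically independent over $\QQ$, in
such a way that the lift of $t_1$ generates $E$ over $\QQ_p$. This is
possible because the generators of $E$ form a dense open set, and
nonempty open sets are uncountable. By Hensel's lemma, these lifts
extend to a homomorphism $R\to\ints$ lifting $R\to\kappa$. It is
injective, since $K$ is algebraic over $\QQ(t_1,\ldots,t_l)$. We obtain
an embedding of $K$ in $E$ with dense image.

The residue class of $\bar x$ in $\ints^N$ is a translate of $\Delta$.
It is mapped to itself by $f^r$, and the $f$-orbits of its points stay
in $U$. By Lemma~\ref{lem:disk}(a), it has a nonempty open subset
consisting of points with infinite orbit. That subset meets $K^N$.
Thus $f$ is iterable over $K$, and Lemma~\ref{lem:basic} finishes the
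proof.
\end{proof}

\section{Chains of fast curves}
\label{sect:chain}

From now on, $N=2$ and $K$ is a number field. We begin with two
estimates for the degree of the preimage of a curve. For a curve $W$
and $n\geq 0$, set
$$P_n(W)=\sum_{\Gamma} r_\Gamma\deg\Gamma ,$$
where the sum runs over the curves $\Gamma$ with $f^n(\Gamma)=W$, and
$r_\Gamma$ is the ramification index of $f^n$ along $\Gamma$. Since
$\sum r_\Gamma\deg(f^n|_\Gamma)\leq e^n$, we have
\begin{equation}
\label{eq:full}
P_n(W)=\deg\Gamma \qquad\text{if } f^n(\Gamma)=W
\text{ and } \deg(f^n|_\Gamma)=e^n .
\end{equation}

\begin{lemma}
\label{lem:pre}
For each $n\geq 1$ there is a number $\gamma_n>0$ with the following
two properties.
\begin{enumerate}
\item[(a)] If $\Gamma$ and $W$ are curves with $f^n(\Gamma)=W$, then
$$\deg(f^n|_\Gamma)\,P_n(W)\leq\gamma_n\deg\Gamma .$$
\item[(b)] All but finitely many curves $W$ satisfy
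$3d_nP_n(W)\geq\gamma_n\deg W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a model $Y$ such that $f^n:\PP^2\rto Y$ contracts no curve.
Choose a model $\rho:Y'\to\PP^2$ on which that map becomes a morphism
$q:Y'\to Y$. Let $M=q_*\rho^*L$ and $\gamma_n=M^2$. By the projection
formula, $M$ is nef and $M\cdot L=d_n$. Writing a tilde for strict
transforms, we also have
$$M\cdot\tilde W=\deg\rho_*q^*\tilde W=P_n(W),$$
because no curve of $\PP^2$ is sent to a point of $Y$.

If $f^n(\Gamma)=W$, then since $q^*M$ is nef,
$$\deg(f^n|_\Gamma)\,P_n(W)=q^*M\cdot\tilde\Gamma
\leq q^*M\cdot\rho^*\Gamma=\gamma_n\deg\Gamma .$$
This proves (a), and it shows that $\gamma_n>0$. By
Lemma~\ref{lem:surf}(a), a positive multiple of
$M-\frac{\gamma_n}{3d_n}L$ is linearly equivalent to an effective
divisor, which proves (b).
\end{proof}

The classical way to produce an invariant function from many invariant
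curves is to take a suitable product of powers of their equations. The
idea goes back to Darboux; see \cite{BRS} for a version in algebraic
dynamics. The curves in the next theorem are not invariant, and we
have no bound on their degrees in advance. We therefore settle for a
product that behaves well for finitely many steps, and we control its
exponents with Siegel's lemma.

\begin{thm}
\label{thm:chain}
Suppose that $\lambda>1$ and $e\leq\lambda$. Let $W_0,W_1,W_2,\ldots$
be distinct curves such that $W_k$ is fast and $f(W_k)=W_{k-1}$ for
every $k\geq 1$. Then $e=\lambda$, the map $f$ has a M\"obius pencil,
and every M\"obius pencil of $f$ is constant on $W_0$.
\end{thm}

\begin{proof}
Write
$$\delta_k=\deg W_k,\qquad e_k=\deg(f|_{W_k}),\qquad
D_k=e_1\cdots e_k,\qquad u_k=\delta_k/D_k .$$
Note that $1\leq e_k\leq e$. By \eqref{eq:proj}, we have
$L_j\cdot W_k=D_ku_{k-j}$ for $0\leq j\leq k$. In particular,
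$u_{k-1}\geq\sqrt\lambda\,u_k$, because $W_k$ is fast.

({\em i}).
We first find the growth rates of these numbers. Fix a large $m$.
Since the curves $W_k$ are distinct, Lemma~\ref{lem:rec}(a) applies to
$W_k$ for all large $k$. It gives
$$u_{k-2m}\geq\beta_mu_{k-m}-e^mu_k\geq(\beta_m-\lambda^{m/2})\,u_{k-m}.$$
Hence $\limsup u_k^{1/k}\leq(\beta_m-\lambda^{m/2})^{-1/m}$. Letting
$m\to\infty$, we get $\limsup u_k^{1/k}\leq 1/\lambda$. On the other
hand, $u_k\geq D_k^{-1}\geq e^{-k}\geq\lambda^{-k}$. Therefore
$e=\lambda$, so that $\lambda\geq 2$, and
\begin{equation}
\label{eq:rates}
u_k^{1/k}\to 1/e,\qquad D_k^{1/k}\to e,\qquad \delta_k^{1/k}\to 1 .
\end{equation}

({\em ii}).
Fix $n\geq 1$. We claim that infinitely many $k$ satisfy
\begin{equation}
\label{eq:run}
e_{k+1}=\cdots=e_{k+n}=e \qquad\text{and}\qquad
\delta_{k+n}\leq 2\delta_k .
\end{equation}
By \eqref{eq:rates}, the indices $j$ with $e_j\leq e-1$ have density
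zero. So the first condition in \eqref{eq:run} holds for a set of
density one among the multiples $k$ of $n$. Moreover,
$\delta_{j-1}\leq L_1\cdot W_j\leq d_1\delta_j$ for all $j\geq 1$, so
that $\delta_{k+n}\geq d_1^{-n}\delta_k$ for every $k$. If the claim
were false, then $\delta_{jn}$ would grow exponentially in $j$,
contradicting \eqref{eq:rates}.

For $k$ as in \eqref{eq:run}, equation \eqref{eq:full} gives
$P_n(W_k)=\delta_{k+n}\leq 2\delta_k$. By Lemma~\ref{lem:pre}(b), it
follows that $\gamma_n\leq 6d_n$. Now apply Lemma~\ref{lem:pre}(a) with
$\Gamma=W_{k+n}$, for an arbitrary $k$. We obtain
$$P_n(W_k)\leq 6d_nD_ku_{k+n}\leq 6\,(d_ne^{-n})\,(e^{k+n}u_{k+n})
\qquad\text{for all } k\geq 0,\ n\geq 1 .$$
Both factors in parentheses grow subexponentially. Thus, for any fixed
integer $T\geq 1$,
\begin{equation}
\label{eq:subexp}
\Big(\sum_{0\leq k<Tn}\big(\delta_k+P_n(W_k)\big)\Big)^{1/n}\to 1
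\qquad\text{as } n\to\infty .
\end{equation}

({\em iii}).
For a nonconstant rational function $\psi$ on $\PP^2$, let $\deg\psi$
be the degree of its divisor of zeros. We claim that for every large
$n$ there is a nonconstant $\psi$ with
\begin{equation}
\label{eq:psi}
\deg\psi\leq(4/3)^n \qquad\text{and}\qquad
\deg(\psi\circ f^n)\leq(4/3)^n .
\end{equation}
Let $C_1,\ldots,C_c$ be the curves contracted by $f$, where $c\geq 0$.
Fix an integer $T>c+1$ so large that
$(2d_1)^{(c+1)/(T-c-1)}\leq 5/4$. Let $G_k$ be a form of degree
$\delta_k$ defining $W_k$, and let $\Phi_j$ be a triple of forms of
degree $d_j$ defining $f^j$. Consider the following linear equations in
$Tn$ integer unknowns $a_0,\ldots,a_{Tn-1}$:
$$\sum_k a_k\delta_k=0,\qquad
\sum_k a_k\ord_{C_i}(G_k\circ\Phi_j)=0
\quad(1\leq i\leq c,\ 1\leq j\leq n).$$
There are at most $(c+1)n$ equations. Their coefficients are
nonnegative integers no larger than $A=d_1^n\max_{k<Tn}\delta_k$, and
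$TnA\leq(2d_1)^n$ for large $n$ by \eqref{eq:subexp}. By
Lemma~\ref{lem:dioph}(b), there is a nonzero solution with
$|a_k|\leq(5/4)^n$ for all $k$.

Set $\psi=\prod G_k^{a_k}$. This is a nonconstant rational function,
and by construction
\begin{equation}
\label{eq:ord}
\ord_{C_i}(\psi\circ f^j)=0\qquad(1\leq i\leq c,\ 1\leq j\leq n).
\end{equation}
Let $\Gamma$ be any curve, and follow its images
$\Gamma,f(\Gamma),\ldots$. Suppose that $f^l(\Gamma)=C_i$ for some $i$
and some $l<n$. Then $\ord_\Gamma(\psi\circ f^n)$ is a multiple of
$\ord_{C_i}(\psi\circ f^{n-l})$, so it is zero by \eqref{eq:ord}.
Otherwise $f^n(\Gamma)$ is a curve. In that case
$\ord_\Gamma(\psi\circ f^n)$ equals $r_\Gamma a_k$ if $f^n(\Gamma)=W_k$
with $k<Tn$, and equals zero if not. Therefore
$$\deg\psi\leq\sum_k|a_k|\,\delta_k,\qquad
\deg(\psi\circ f^n)\leq\sum_k|a_k|\,P_n(W_k).$$
Since $5/4<4/3$, the claim follows from \eqref{eq:subexp}.

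({\em iv}).
Next we show that if $n$ is large, then $\psi$ and $\psi\circ f$ are
algebraically dependent. Suppose not, so that
$\Psi=(\psi,\psi\circ f):\PP^2\rto\PP^1\times\PP^1$ is dominant. Let
$H$ and $H'$ be the pullbacks of the class of bidegree $(1,1)$ by
$\Psi$ and by $\Psi\circ f^n$, respectively. They are nef, and
$$(H')^2=e^nH^2\geq 2e^n,\qquad L_n\cdot H'=e^n(L\cdot H).$$
Composition with $f$ multiplies the degree of a function by at most
$d_1$. So by \eqref{eq:psi}, both $L\cdot H$ and $L\cdot H'$ are at
most $(1+d_1)(4/3)^n$. Lemma~\ref{lem:surf}(b) gives
$(L_n\cdot L)(H')^2\leq 2(L_n\cdot H')(L\cdot H')$, and hence
$$2^n\leq d_n\leq(L\cdot H)(L\cdot H')\leq(1+d_1)^2(16/9)^n .$$
This is false for large $n$.

({\em v}).
Fix such an $n$, and let $F$ be the algebraic closure of $\Qbar(\psi)$
in the function field of $\PP^2$. By ({\em iv}), we have
$f^*F\subset F$. By L\"uroth's theorem, $F=\Qbar(\pi)$ for some $\pi$.
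Thus $\pi\circ f=\alpha\circ\pi$ and $\psi=R\circ\pi$ for nonconstant
rational functions $\alpha$ and $R$ of one variable. Restricting
$\psi\circ f^n=R\circ\alpha^n\circ\pi$ to a general line, we find that
$(\deg\alpha)^n\leq(4/3)^n$. So $\deg\alpha=1$, and $\pi$ is a M\"obius
pencil.

Finally, let $\pi$ be any M\"obius pencil of $f$. Since
$\pi\circ f^k=\alpha^k\circ\pi$,
$$D_k\deg(\pi|_{W_0})=\deg(\pi|_{W_k})\leq\delta_k\deg\pi .$$
As $u_k\to 0$, the function $\pi$ must be constant on $W_0$.
\end{proof}

\section{Orbits of rapidly growing height}
\label{sect:height}

When $f$ has a M\"obius pencil, we will need to steer clear of finitely
many of its fibers. The following lemma allows us to do so.

\begin{lemma}
\label{lem:avoid}
Let $\rho\in\Qbar(t)$ be nonconstant, let $\alpha\in\PGL(2,\Qbar)$, and
let $S\subset\PP^1(\Qbar)$ be finite. Then there are infinitely many
$t\in\PP^1(\QQ)$ such that $\alpha^n(\rho(t))\notin S$ for all
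$n\geq 0$.
\end{lemma}

\begin{proof}
Change coordinates on the target so that $\alpha(s)=as/(1+bs)$, and let
$t_0$ be a zero of $\rho$. By Lemma~\ref{lem:fields}(b), we may embed a
number field containing all these data in some $\QQ_p$ so that $|a|=1$
and $|b|\leq 1$. Then $|\alpha(s)|=|s|$ whenever $|s|<1$. If
$t\in\PP^1(\QQ)$ is close enough to $t_0$ but different from it, then
$|\rho(t)|$ is positive, less than $1$, and less than $|s|$ for every
nonzero $s\in S$. Any such $t$ will do.
\end{proof}

\begin{thm}
\label{thm:height}
Let $f:\PP^2\rto\PP^2$ be defined over a number field $K$, and suppose
that $\lambda>1$ and $e\leq\lambda$.
\begin{enumerate}
\item[(a)] The map $f$ is iterable over $K$.
\item[(b)] Suppose that no iterate of $f$ has a M\"obius pencil. Then
for every $U$ there is a finite set $\Sigma\subset\PP^2(\Qbar)$ such
that $\ell(\Qbar)\setminus U_f$ has bounded height for every line
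$\ell$ disjoint from $\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
({\em i}).
As in Lemma~\ref{lem:basic}, both statements allow us to shrink $U$ and
to replace $f$ by an iterate. Since $\beta_m^{1/m}\to\lambda$, we may
therefore assume that
$$\beta_1\geq 2\sqrt\lambda+1 .$$
If $f$ has a M\"obius pencil, fix one, say $\pi$, and call a curve
\emph{vertical} if $\pi$ is constant on it. If $f$ has none, no curve
is called vertical.

Shrink $U$ so that its complement $Z$ is a finite union of curves, $f$
is \'etale on $U$ and regular on $f(U)$, and the inequality of
Lemma~\ref{lem:rec}(b) holds on $U$ for $m=1$, with a constant $C>0$.
If $\pi$ exists, arrange also that it is regular on $U\cup f(U)$.

({\em ii}).
Let $\calT$ be the smallest set of curves with these two properties:
\begin{itemize}
\item $\calT$ contains every nonvertical component of $Z$;
\item if $W$ is a fast curve meeting $U$ and $f(W)\in\calT$, then
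$W\in\calT$.
\end{itemize}
Join each $W\in\calT$ that meets $U$ to its image $f(W)$. This makes
$\calT$ a finite union of rooted trees, whose roots are components of
$Z$. Each vertex has at most $e$ children. If $\calT$ were infinite,
then by K\"onig's lemma it would contain a chain $W_0,W_1,\ldots$ as in
Theorem~\ref{thm:chain}, starting from a nonvertical curve $W_0$. That
theorem excludes such a chain. Hence $\calT$ is finite.

Consequently, only finitely many slow curves $W$ meet $U$ and satisfy
$f(W)\in\calT$. By Lemma~\ref{lem:dioph}(a), there is a constant
$B\geq C$ such that none of them meets the set
$$\calC=\big\{x\in U(\Qbar) :
h(x)\geq B \text{ and } h(f(x))\geq\sqrt\lambda\,h(x)\big\}.$$

({\em iii}).
If $x\in\calC$, then $e\,h(x)\leq\sqrt\lambda\,h(f(x))$ and
$h(f(x))\geq C$. Therefore
$$h(f^2(x))\geq(\beta_1-\sqrt\lambda)\,h(f(x))-C
\geq\sqrt\lambda\,h(f(x)).$$
Thus an orbit that starts in $\calC$ remains in $\calC$ for as long as
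it remains in $U$, and its height increases strictly.

({\em iv}).
Let $x_0\in\calC$ lie on no curve of $\calT$. If $\pi$ exists, let $S$
be the finite set of its values on the vertical components of $Z$, and
assume in addition that
\begin{equation}
\label{eq:vert}
\alpha^n(\pi(x_0))\notin S\qquad\text{for all } n\geq 0 .
\end{equation}
We claim that $x_0\in U_f$. By ({\em iii}), its orbit is then infinite.

Write $x_{j+1}=f(x_j)$, and suppose that $n\geq 1$ is the first index
with $x_n\in Z$. Then $x_0,\ldots,x_{n-1}\in\calC$. By \eqref{eq:vert},
the point $x_n$ lies on no vertical component of $Z$, so it lies on a
curve of $\calT$. Let $j$ be the least index such that $x_j$ lies on a
curve $W\in\calT$; then $1\leq j\leq n$. Because $f$ is \'etale at
$x_{j-1}$, there is a curve $W'$ through $x_{j-1}$ with $f(W')=W$. By
the minimality of $j$ we have $W'\notin\calT$, so $W'$ is slow. But
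then $W'$ does not meet $\calC$, by our choice of $B$. This
contradiction proves the claim.

({\em v}).
Let $\Sigma$ consist of the indeterminacy points of $f$, together with
one point of each curve of $\calT$ and of each component of $Z$. Let
$\ell$ be a line disjoint from $\Sigma$. Then
$L_1\cdot\ell=d_1>\sqrt\lambda$, and $\ell$ meets $Z$ and the curves of
$\calT$ in only finitely many points. By Lemma~\ref{lem:dioph}(a),
every point of $\ell(\Qbar)$ of sufficiently large height belongs to
$\calC$ and lies on no curve of $\calT$. Together with ({\em iv}), this
proves (b).

For (a), choose $\ell$ to be defined over $\QQ$ and nonvertical. If
$\pi$ exists, then by Lemma~\ref{lem:avoid}, infinitely many points of
$\ell(\QQ)$ satisfy \eqref{eq:vert}. Any infinite subset of $\ell(\QQ)$
has unbounded height. So in all cases ({\em iv}) applies to some point
of $\ell(\QQ)$.
\end{proof}

Part (b) needs its hypothesis. In Example~\ref{ex:skew}, a general line
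meets the curves $W_k$ in points of unbounded height, none of which
belongs to $U_f$.

\section{The remaining plane maps}
\label{sect:final}

We will use two results from complex dynamics.

\begin{thm}
\label{thm:known}
Let $f:\PP^2\rto\PP^2$ be a dominant rational map over $\CC$.
\begin{enumerate}
\item[(a)] \textup{(\cite{Gu}, \cite[Theorem~1.1]{DNT})}
If $e>\lambda$, then some iterate $f^r$ is regular at a fixed point at
which both eigenvalues of its differential have modulus greater than
one.
\item[(b)] \textup{(\cite[Theorem~0.2]{DF})}
If $f$ is birational and $\lambda=1$, then either some iterate of $f$
is birationally conjugate to an automorphism of a smooth projective
surface, or $f$ preserves a fibration by rational curves.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem A]
({\em i}).
By Theorem~B we may assume that $K$ is algebraic over $\QQ$. Passing to
a subfield, we may assume that it is a number field, which we embed in
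$\CC$. By Lemma~\ref{lem:basic}, it suffices to show that $f$ is
iterable over $K$.

If $e>\lambda$, this follows from Theorem~\ref{thm:known}(a) and
Lemma~\ref{lem:fixed}(a). If $e\leq\lambda$ and $\lambda>1$, it is
Theorem~\ref{thm:height}(a). The only case left is $e=\lambda=1$, to
which Theorem~\ref{thm:known}(b) applies.

({\em ii}).
Suppose that an iterate of $f$ is conjugate to an automorphism of a
smooth projective surface $Y$. Since $Y$ is rational,
$H^i(Y,\ints_Y)=0$ for $i>0$. By the holomorphic Lefschetz formula, the
automorphism has a fixed point. Lemma~\ref{lem:fixed}(a) applies.

({\em iii}).
Suppose instead that $f$ preserves a fibration by rational curves. By
Tsen's theorem, $f$ is conjugate over $\CC$ to a map of
$\PP^1\times\PP^1$ of the form
$$g(s,y)=\big(\alpha(s),\,M(s)\cdot y\big),\qquad
\alpha\in\PGL(2,\CC),\quad M\in\GL(2,\CC(s)).$$
We may assume that $\alpha(0)=0$. Let $\ints_0\subset\CC(s)$ be the
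local ring at $0$, and consider the tree whose vertices are the
homothety classes of $\ints_0$-lattices in $\CC(s)^2$; see
\cite[II.1]{Se}. The semilinear map $v\mapsto(Mv)\circ\alpha^{-1}$
permutes these lattices. In this way $g$ acts on the tree, compatibly
with composition.

Replace $g$ by $g^2$, so that no edge is inverted. Then $g$ either
fixes a vertex or translates along a line \cite[I.6.4]{Se}. In both
cases there is a vertex $\Lambda$ with
\begin{equation}
\label{eq:axis}
\dist(\Lambda,g^2\Lambda)=2\dist(\Lambda,g\Lambda).
\end{equation}
After changing the coordinate $y$ by an element of $\PGL(2,\CC(s))$, we
may assume that $\Lambda$ is the class of $\ints_0^2$. Scale $M$ so
that its entries lie in $\ints_0$ and $M(0)\neq 0$. Then
$\dist(\Lambda,g\Lambda)=\ord_0\det M$. The matrix of $g^2$ is
$M(\alpha(s))M(s)$. If it were divisible by $s$, the left side of
\eqref{eq:axis} would be at most $2\ord_0\det M-2$. Hence
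$M(0)^2\neq 0$.

If $M(0)$ is invertible, then $g$ is regular and \'etale along the
fiber $s=0$, and it fixes a point of that fiber. So
Lemma~\ref{lem:fixed}(a) applies. Otherwise $M(0)$ has rank one and is
not nilpotent. After a constant change of the coordinate $y$ and a
rescaling, we may assume that
$M(0)=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$. Then
Lemma~\ref{lem:fixed}(b) applies, and the proof is complete.
\end{proof}

\appendix
\section{Surfaces, heights, and fields}

\subsection{Intersection numbers}
\label{ssec:surf}
A \emph{model} is a smooth projective surface with a birational
morphism to $\PP^2$. Any two models are dominated by a third. We
identify a divisor class on one model with its pullback to any higher
model, which does not change intersection numbers. For a class $A$ and
a plane curve $W$, we write $A\cdot W$ for the degree of $A$ on the
strict transform of $W$. If $A$ is nef, then
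$A\cdot W\leq(A\cdot L)\deg W$.

Any rational map from $\PP^2$ to a projective variety becomes a
morphism on some model, and pullbacks are always taken on such a model.
Pullback by $f$ preserves nefness and multiplies intersection numbers
by $e$. A dominant map $\PP^2\rto\PP^2$ contracts only finitely many
curves. Each of them induces a divisorial valuation on the function
field of the target, so none is contracted once the target is replaced
by a sufficiently high model.

\begin{lemma}
\label{lem:surf}
Let $A$, $B$, $H$ be nef $\QQ$-divisor classes on a smooth projective
surface.
\begin{enumerate}
\item[(a)] If $A^2>2A\cdot B$, then $A-B$ is big. In particular, a
positive multiple of it is linearly equivalent to an effective divisor.
\item[(b)] If $H^2>0$, then
$(A\cdot B)\,H^2\leq 2\,(A\cdot H)(B\cdot H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Siu's criterion \cite[Theorem~2.2.15]{La}. For (b), write
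$A=aH+A'$ and $B=bH+B'$ with $A',B'\in H^\perp$. Then $a,b\geq 0$,
$-(A')^2\leq a^2H^2$, and $-(B')^2\leq b^2H^2$. The intersection form
is negative definite on $H^\perp$, so $A'\cdot B'\leq abH^2$ by the
Cauchy--Schwarz inequality. Hence $A\cdot B\leq 2abH^2$.
\end{proof}

\subsection{Diophantine facts}
We use Weil's height machine \cite[Theorem~B.3.2]{HS} without comment.
The following two statements are Proposition~B.3.5 and Lemma~D.4.1 of
\cite{HS}.

\begin{lemma}
\label{lem:dioph}
\begin{enumerate}
\item[(a)] Let $f$ and the curve $W$ be defined over $\Qbar$. For
$x\in W(\Qbar)$, the ratio $h(f(x))/h(x)$ tends to
$(L_1\cdot W)/\deg W$ as $h(x)\to\infty$.
\item[(b)] \textup{(Siegel's lemma.)} Consider $r$ homogeneous linear
equations in $s>r$ unknowns, whose coefficients are integers of
absolute value at most $A$, where $A\geq 1$. They have a nonzero
integer solution whose entries have absolute value at most
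$(sA)^{r/(s-r)}$.
\end{enumerate}
\end{lemma}

\subsection{Local and finite fields}

\begin{lemma}
\label{lem:fields}
\begin{enumerate}
\item[(a)] \textup{(Poonen \cite{Po}.)} Let $p$ be odd, and let $\ints$
be the ring of integers of a finite extension of $\QQ_p$. Let
$G\in\ints\langle w_1,\ldots,w_N\rangle^N$ satisfy
$G(w)\equiv w\pmod p$. Then there is an
$\hat G\in\ints\langle w_1,\ldots,w_N,n\rangle^N$ with
$\hat G(w,n)=G^n(w)$ for all integers $n\geq 0$. Here the angle
brackets denote power series whose coefficients tend to zero.
\item[(b)] \textup{(Cassels \cite{Ca}.)} Let $F$ be a finitely
generated field of characteristic zero, and let $S\subset F^*$ be
finite. For infinitely many primes $p$, there is an embedding
$F\to\QQ_p$ that sends $S$ into $\ZZ_p^*$.
\item[(c)] \textup{(Hrushovski \cite{Hr}; see also \cite{Va}.)} Let
$V\subset\Aff^N$ be a nonempty open set and $g:V\to\Aff^N$ a dominant
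morphism, both defined over $\FF_Q$. For every large $m$ there is a
point $x\in V(\overline{\FF}_Q)$ with $g(x)=x^{Q^m}$, the power being
taken in each coordinate.
\end{enumerate}
\end{lemma}

\end{document}
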